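\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\haf}{\operatorname{haf}}

\begin{document}

\begin{center}{\Large\bf
Hafnian point processes, particle densities,\\ and the Mecke identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent Consider a mean-zero complex Gaussian field $G(x)$ on a locally
compact Polish space $X$, whose variance is locally integrable with respect to
a non-atomic Radon measure $\sigma$. The Cox process $\Pi_R$ with intensity
$R(x)=|G(x)|^2$ has hafnian correlation functions. Alshehri and Lytvynov proved
that $\Pi_R$ is the joint spectral measure of the particle density
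$\rho(\Delta)=\int_\Delta A^+(x)A^-(x)\,\sigma(dx)$ in a quasi-free
representation of the canonical commutation relations (CCR). We give a short,
self-contained proof of their theorem under the same hypotheses. We define
$\rho(\Delta)$ by its quadratic form and deduce from the CCR that
$A^-(x)\rho(\Delta)=(\rho(\Delta)+\chi_\Delta(x))A^-(x)$. This one relation
shows that the operators $\rho(\Delta)$ commute and that their moments obey the
Mecke identity for $\Pi_R$. The proof needs neither the projection spectral
theorem nor a construction of a point process from its correlation measures.
}

\section{Introduction}

\subsection{Cox processes with hafnian correlations}

Throughout, $X$ is a locally compact Polish space, $\sigma$ is a non-atomic
Radon measure on $X$, and $\mathcal B_0(X)$ is the family of relatively compact
Borel sets. The letter $\Delta$, with or without indices, always stands for a
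member of $\mathcal B_0(X)$, and $\chi_\Delta$ is its indicator. We write
$\Gamma(X)$ for the space of locally finite sums $\gamma=\sum_i\delta_{x_i}$ of
Dirac measures at distinct points, with the $\sigma$-algebra generated by the
maps $\gamma\mapsto\gamma(\Delta)$. Probability measures on $\Gamma(X)$ are
called {\it point processes}.

Let $X^{(n)}\subset X^n$ consist of the $n$-tuples of distinct points, and let
$(\gamma)_n$ be the counting measure of the $n$-tuples of distinct atoms of
$\gamma$. The {\it correlation measures} of a point process $\mu$ are
$\theta^{(n)}:=\frac1{n!}\int(\gamma)_n\,\mu(d\gamma)$. For a symmetric
$2n\times2n$ matrix $C=[c_{ij}]$, the {\it hafnian} $\haf(C)$ is the sum of
$c_{i_1j_1}\dotsm c_{i_nj_n}$ over the $(2n-1)!!$ pairings
$\{i_1,j_1\},\dots,\{i_n,j_n\}$ of $\{1,\dots,2n\}$. Following \cite{AL}, one
calls $\mu$ {\it hafnian} with the $2\times2$-matrix-valued kernel
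$\mathbb K(x,y)=\mathbb K^T(y,x)$ if
\begin{equation}\label{theta}
\theta^{(n)}(dx_1\dotsm dx_n)=\frac1{n!}
\haf\big[\mathbb K(x_i,x_j)\big]_{i,j=1}^n\,
\sigma^{\otimes n}(dx_1\dotsm dx_n),\quad n\in\mathbb N.
\end{equation}

Let $G(x)$, $x\in X$, be a mean-zero complex Gaussian field. We take all random
fields to be jointly measurable, and we assume that $\E|G(x)|^2$ is locally
integrable. Put $R(x):=|G(x)|^2$. In terms of the {\it covariance}
$\mathcal K_1(x,y)=\E\big(G(x)\overline{G(y)}\big)$ and the
{\it pseudo-covariance} $\mathcal K_2(x,y)=\E\big(G(x)G(y)\big)$, the formula
for Gaussian moments reads
\begin{equation}\label{isserlis}
\E\big(R(x_1)\dotsm R(x_n)\big)=\haf\big[\mathbb K(x_i,x_j)\big]_{i,j=1}^n,
\qquad
\mathbb K:=\begin{bmatrix}\mathcal K_2&\mathcal K_1\\
\overline{\mathcal K_1}&\overline{\mathcal K_2}\end{bmatrix}.
\end{equation}

Almost surely, $R\sigma$ is a non-atomic Radon measure. Let $\eta$ be a random
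element of $\Gamma(X)$ which, given $R$, is a Poisson process with intensity
measure $R\sigma$. The law of $\eta$ is the {\it Cox process} $\Pi_R$. Recall
that a Poisson process $\xi$ with a $\sigma$-finite intensity measure $\lambda$
satisfies the {\it Mecke identity}
\[
\E\big(\xi(\Delta)F(\xi)\big)=\int_\Delta\E F(\xi+\delta_x)\,\lambda(dx)
\]
for measurable functions $F\ge0$ of a counting measure, and that
$\E(\xi)_n=\lambda^{\otimes n}$; see \cite{Mecke} and \cite[Chapter~4]{LP}. We
apply both facts conditionally on $R$. The first one gives
\begin{equation}\label{mecke}
\E\big(\eta(\Delta)F(\eta)\,Y\big)
=\int_\Delta\E\big(F(\eta+\delta_x)\,R(x)\,Y\big)\,\sigma(dx)
\end{equation}
for every $R$-measurable random variable $Y\ge0$. The second one, together with
\eqref{isserlis}, shows that $\Pi_R$ is hafnian with kernel $\mathbb K$.

\subsection{Aim of the paper}

Alshehri and Lytvynov \cite[Theorem~6.6]{AL} proved that $\Pi_R$ is the joint
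spectral measure, at the vacuum, of the particle density
\begin{equation}\label{formal}
\rho(\Delta)=\int_\Delta A^+(x)A^-(x)\,\sigma(dx)
\end{equation}
of a quasi-free representation of the CCR. In their representation,
$A^-(x)=a^-(x)+\Phi(x)$, where $\Phi(x)$ is an operator model of $G(x)$.
Permanental processes with real kernels had been treated earlier by Lytvynov
\cite{Ly} and by Lytvynov and Mei \cite{LM}.

The proof in \cite{AL} has three main ingredients. First, the operators
$\Phi(x)$ are diagonalized by means of Lusin's theorem and the projection
spectral theorem. Second, for a general operator $C$, the integral
$\int_\Delta A^+(x)CA^-(x)\,\sigma(dx)$ is split into nine terms, which are
constructed separately. Commutativity and normal ordering are then obtained by
computing with the resulting Bochner integrals and double series. Third, one
invokes the main theorem of \cite{LM}, which constructs a point process from
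the correlation measures of a family of Hermitian operators. The recent survey
\cite{Ly2} also presents the result as an application of that theorem.

Our aim is to prove the theorem of Alshehri and Lytvynov without any of these
ingredients. We keep their hypotheses and their operators. We verify the
assumptions of the theorem of \cite{LM}, since this is a part of their
statement, and we prove directly all the conclusions that they draw from it.
The argument relies on the Cox structure, so it does not replace \cite{LM} in
other applications, such as determinantal processes.

The individual tools are classical. Number operators in representations of the
CCR are studied in \cite{Chaiken}, and their definition by a quadratic form can
be found in \cite[Section~5.2.3]{BR}. Relation \eqref{pull} below is an
instance of the pull-through formula of quantum field theory; an integrated
relative of it is used in \cite{AL} for normal ordering. The link between
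bosons and Cox processes goes back to Macchi \cite{Macchi}; see \cite{DNR} for
a recent application. Fichtner and Freudenberg \cite{FF} studied position
distributions of boson states by point process methods. The representation in
Section~\ref{sec:fock} and the bound \eqref{bound} are taken from \cite{AL}.
What we add is the way these tools are combined, in particular the matching of
\eqref{pull} with \eqref{mecke}.

\subsection{Organization of the paper}

The guiding observation is that moving $A^-(x)$ through a polynomial in $\rho$
replaces $\rho$ by $\rho+\delta_x$, just as \eqref{mecke} replaces $\eta$ by
$\eta+\delta_x$. The proof has three steps:
\begin{itemize}
\item We read \eqref{formal} as a quadratic form and derive the pull-through
formula, which also yields commutativity.
\item We show by induction on the degree that $\rho$ and $\eta$ have the same
moments.
\item We use an exponential moment of $\eta$ to pass from moments to the
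spectral representation.
\end{itemize}
Section~\ref{sec:fock} recalls the representation of the CCR. The first step is
made in Section~\ref{sec:density}. The other two are made in
Section~\ref{sec:main}, which ends with the main result,
Theorem~\ref{thm:main}.

\section{Gaussian fields and a quasi-free representation of the CCR}
\label{sec:fock}

Inner products are linear in the first argument. Let $\mathcal G$ be a
separable complex Hilbert space with a conjugation (an antiunitary involution)
$\mathcal J$. As in \cite{AL}, the data are measurable maps
$L_1,L_2:X\to\mathcal G$ such that, for all $x,y\in X$ and all $\Delta$,
\begin{align}
\mathcal K_1(x,y)&:=(L_1(x),L_1(y))=(L_2(x),L_2(y)),\label{K1}\\
\mathcal K_2(x,y)&:=(L_1(x),\mathcal JL_2(y))=(L_1(y),\mathcal JL_2(x)),
\label{K2}\\
\varkappa(\Delta)&:=\int_\Delta\|L_1(x)\|^2\,\sigma(dx)<\infty.\label{kappa}
\end{align}
(Maps that are given only outside a $\sigma$-null set are extended by zero.)
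We form $\mathbb K$ from $\mathcal K_1$ and $\mathcal K_2$ as in
\eqref{isserlis}.

Put $\mathcal H:=L^2(X,\sigma)$ and $\mathcal E:=\mathcal H\oplus\mathcal G$,
and let $\mathcal J$ act on $\mathcal H$ by complex conjugation. Let
$\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$ be the symmetric Fock space over
$\mathcal E$, where $\mathcal F_n$ is $\mathcal E^{\odot n}$ with the inner
product multiplied by $n!$. We write $\Omega$ for the vacuum,
$\tau(a):=(a\Omega,\Omega)$ for the vacuum state, and
\[
\mathcal F_{\le n}:=\mathcal F_0\oplus\dots\oplus\mathcal F_n,\qquad
\mathfrak D:=\bigcup_{n\ge0}\mathcal F_{\le n}.
\]
Let $\mathcal L(\mathfrak D)$ be the algebra of linear operators on
$\mathfrak D$ that map each $\mathcal F_{\le n}$ boundedly into some
$\mathcal F_{\le m}$. Such operators commute with Bochner integration of
$\mathcal F_{\le n}$-valued functions.

The creation and annihilation operators $a^\pm(e)\in\mathcal L(\mathfrak D)$
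are given by $a^+(e)u^{\otimes n}=e\odot u^{\otimes n}$ and
$a^-(e)u^{\otimes n}=n(u,\mathcal Je)u^{\otimes(n-1)}$ for $e,u\in\mathcal E$.
Both are linear in $e$, and $a^-(\mathcal Je)$ is adjoint to $a^+(e)$ on
$\mathfrak D$. They satisfy
\begin{gather}
[a^+(e),a^+(u)]=[a^-(e),a^-(u)]=0,\qquad[a^-(e),a^+(u)]=(u,\mathcal Je),
\label{ccr0}\\
\|a^\pm(e)f\|\le\sqrt{n+1}\,\|e\|\,\|f\|,\quad f\in\mathcal F_{\le n}.
\label{est}
\end{gather}
Operators of the form $b_i=a^+(e_i)+a^-(e_i')$ will be called {\it linear
fields}. By \eqref{ccr0}, $\tau(b_1b_2)=(e_2,\mathcal Je_1')$ and
$[b_1,b_2]=\tau(b_1b_2)-\tau(b_2b_1)$. Moving the annihilation part of $b_1$ to
the right and using induction, one gets {\it Wick's formula}
\begin{equation}\label{wick}
\tau(b_1\dotsm b_{2n-1})=0,\qquad
\tau(b_1\dotsm b_{2n})=\sum\tau(b_{i_1}b_{j_1})\dotsm\tau(b_{i_n}b_{j_n}),
\end{equation}
where the sum runs over the pairings of $\{1,\dots,2n\}$, written with
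$i_k<j_k$.

Consider the mutually adjoint linear fields
\[
\Phi(x):=a^+(L_1(x))+a^-(L_2(x)),\qquad
\Psi(x):=a^+(\mathcal JL_2(x))+a^-(\mathcal JL_1(x)).
\]

\begin{proposition}\label{prop:gauss}
{\rm(i)} There is a mean-zero complex Gaussian field $G$ with covariance
\eqref{K1} and pseudo-covariance \eqref{K2}.

{\rm(ii)} The operators $\Phi(x)$, $\Psi(x)$, $x\in X$, form a commuting
family. For any field $G$ as in {\rm(i)} and $R=|G|^2$,
\begin{equation}\label{base}
\|\Phi(x_1)\dotsm\Phi(x_n)\Omega\|^2=\E\big(R(x_1)\dotsm R(x_n)\big),\quad
x_1,\dots,x_n\in X.
\end{equation}
\end{proposition}

\begin{proof}
(i) Take an orthonormal basis $(u_j)$ of $\mathcal G$ with
$\mathcal Ju_j=u_j$, and independent mean-zero complex Gaussian variables
$\zeta_j$ with $\E|\zeta_j|^2=1$ and $\E\zeta_j^2=0$. Put
\[
G(x):=\frac1{\sqrt2}\sum_j
\big((L_1(x),u_j)\,\zeta_j+(L_2(x),u_j)\,\overline{\zeta_j}\,\big).
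\]
For each $x$, the terms are independent and have summable variances, so the
series converges a.s.\ and in $L^2$. We set $G(x):=0$ where it diverges, which
makes $G$ jointly measurable. By Parseval's identity, the covariance of $G$ is
the average of the two inner products in \eqref{K1}, and its pseudo-covariance
is the average of the two in \eqref{K2}.

(ii) By \eqref{K1} and \eqref{K2},
\[
\begin{bmatrix}\tau(\Phi(x)\Phi(y))&\tau(\Phi(x)\Psi(y))\\
\tau(\Psi(x)\Phi(y))&\tau(\Psi(x)\Psi(y))\end{bmatrix}
=\mathbb K(x,y)=\mathbb K^T(y,x),
\]
so all the commutators vanish. Hence the left-hand side of \eqref{base} equals
$\tau\big(\Phi(x_1)\Psi(x_1)\dotsm\Phi(x_n)\Psi(x_n)\big)$. By \eqref{wick},
this is the hafnian in \eqref{isserlis}.
\end{proof}

\begin{remark}
Every field $G$ from the Introduction arises in this way. Indeed, $G$ remains
jointly measurable when the $\sigma$-algebra of the probability space is
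replaced by a suitable countably generated one. Let $\mathcal G$ be the
corresponding (separable) $L^2$-space, let $\mathcal J$ be complex conjugation,
and put $L_1(x)=L_2(x):=G(x)$.
\end{remark}

Let $\mathcal V\subset\mathcal H$ consist of the bounded functions with compact
support. For $h\in\mathcal V$ and $f\in\mathfrak D$, define
\begin{equation}\label{A}
\begin{aligned}
A^-(h)f&:=a^-(h)f+\int_Xh(x)\Phi(x)f\,\sigma(dx),\\
A^+(h)f&:=a^+(h)f+\int_Xh(x)\Psi(x)f\,\sigma(dx).
\end{aligned}
\end{equation}
By \eqref{kappa} and \eqref{est}, the integrals exist and can be taken inside
$a^\pm(\cdot)$. For example,
$A^-(h)=a^+(\int hL_1\,d\sigma)+a^-(h+\int hL_2\,d\sigma)$. Thus $A^\pm(h)$ are
linear fields, and they are the operators of \cite[Section~6]{AL}. Clearly,
$A^+(\bar h)$ is adjoint to $A^-(h)$ on $\mathfrak D$. The operators $\Phi(x)$,
$\Psi(x)$ commute with each other and, since $\mathcal G\perp\mathcal H$, with
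$a^\pm(h)$. Therefore the CCR hold:
\begin{equation}\label{ccr}
[A^+(h),A^+(k)]=[A^-(h),A^-(k)]=0,\qquad[A^-(h),A^+(k)]=\int_Xhk\,d\sigma.
\end{equation}
Finally, \eqref{wick} applies to the linear fields $A^+(h)+A^-(\bar h)$. This
means that $\tau$ is a {\it quasi-free} state on the algebra generated by the
operators \eqref{A}.

\section{Particle density and the pull-through formula}\label{sec:density}

The expression $A^-(x)f$ is an ordinary vector-valued function of $x$. To see
this, let $Q$ be the orthogonal projection of $\mathcal E$ onto $\mathcal H$.
The map $f\mapsto n(Q\otimes1)f$ is bounded from $\mathcal F_n$ into
$\mathcal H\otimes\mathcal F_{n-1}=L^2(X\to\mathcal F_{n-1},\sigma)$. We denote
the image of $f$ by $x\mapsto a^-(x)f$, put $a^-(x)\Omega:=0$, and extend
linearly to $\mathfrak D$. Then $a^-(h)f=\int h(x)a^-(x)f\,\sigma(dx)$, as one
checks on the vectors $u^{\otimes n}$. Define, for $\sigma$-a.a.\ $x$,
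\[
A^-(x)f:=a^-(x)f+\Phi(x)f,\quad f\in\mathfrak D,
\]
so that
\begin{equation}\label{smear}
A^-(h)f=\int_Xh(x)A^-(x)f\,\sigma(dx),\quad h\in\mathcal V.
\end{equation}
We never need $A^+(x)$, because in \eqref{formal} it can be moved to the other
side of the inner product.

\begin{proposition}\label{prop:rho}
For each $\Delta$, there is a unique operator
$\rho(\Delta)\in\mathcal L(\mathfrak D)$ such that
\begin{equation}\label{rho}
(\rho(\Delta)f,g)=\int_\Delta\big(A^-(x)f,A^-(x)g\big)\,\sigma(dx),\quad
f,g\in\mathfrak D.
\end{equation}
It is Hermitian and depends additively on $\Delta$.
\end{proposition}

\begin{proof}
By \eqref{kappa} and \eqref{est}, the map $f\mapsto A^-(\cdot)f$ is bounded
from each $\mathcal F_{\le n}$ into $L^2(\Delta\to\mathcal F,\sigma)$. So the
right-hand side of \eqref{rho} is a bounded form on
$\mathcal F_{\le n}\times\mathcal F_{\le n+2}$, and it defines a bounded
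operator $\mathcal F_{\le n}\to\mathcal F_{\le n+2}$. Since $A^-(x)$ changes
the degree by one, the form vanishes for $f\in\mathcal F_{\le n}$ and
$g\in\mathcal F_m$ with $m>n+2$. Hence \eqref{rho} holds for all
$g\in\mathfrak D$, and it determines $\rho(\Delta)f$ independently of $n$. The
last assertion is clear from \eqref{rho}.
\end{proof}

\begin{remark}
The operator $\rho(\Delta)$ coincides with the one in
\cite[Propositions~6.4 and~6.5]{AL}. Indeed, substituting
$A^-(x)=a^-(x)+a^+(L_1(x))+a^-(L_2(x))$ into \eqref{rho} gives nine terms. The
four without $a^-(x)$ are the matrix elements of the Bochner integrals used
there. In the other five, insert the expansions
\[
a^-(x)f=\sum_ie_i(x)\,a^-(e_i)f,\qquad
a^\pm(L_k(x))f=\sum_j(L_k(x),u_j)\,a^\pm(u_j)f,
\]
where $(e_i)$ and $(u_j)$ are orthonormal bases of $\mathcal H$ and
$\mathcal G$ fixed by $\mathcal J$. They converge in
$L^2(\Delta\to\mathcal F,\sigma)$, and termwise integration gives the five
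double series of \cite{AL} with $C=1$. This comparison is not used below.
\end{remark}

\begin{proposition}\label{prop:pull}
For each $\Delta$ and each $f\in\mathfrak D$,
\begin{equation}\label{pull}
A^-(x)\rho(\Delta)f=\big(\rho(\Delta)+\chi_\Delta(x)\big)A^-(x)f
\quad\text{for $\sigma$-a.a.\ }x.
\end{equation}
Moreover, $[\rho(\Delta),\rho(\Delta')]=0$ for all $\Delta,\Delta'$.
\end{proposition}

\begin{proof}
Two locally integrable $\mathcal F$-valued functions agree a.e.\ if they have
the same integral against every function from $\mathcal V$. So \eqref{ccr} and
\eqref{smear} imply that, for $h\in\mathcal V$, $f,g\in\mathfrak D$, and
a.a.\ $x$,
\begin{align*}
A^-(x)A^-(h)f&=A^-(h)A^-(x)f,\\
A^-(x)A^+(\bar h)g&=A^+(\bar h)A^-(x)g+\overline{h(x)}\,g.
\end{align*}
Therefore,
\begin{align*}
\big(A^-(h)\rho(\Delta)f,g\big)
&=\int_\Delta\big(A^-(x)f,A^-(x)A^+(\bar h)g\big)\,\sigma(dx)\\
&=\int_\Delta\Big[\big(A^-(x)A^-(h)f,A^-(x)g\big)
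+h(x)\big(A^-(x)f,g\big)\Big]\,\sigma(dx)\\
&=\big(\rho(\Delta)A^-(h)f+A^-(\chi_\Delta h)f,\,g\big).
\end{align*}
By \eqref{smear}, the two sides of \eqref{pull} thus have the same integral
against every $h\in\mathcal V$, which proves \eqref{pull}.

Now apply \eqref{pull} to both $f$ and $g$. Since
$\rho(\Delta)+\chi_\Delta(x)$ is Hermitian, we get, for a.a.\ $x$,
\[
\big(A^-(x)\rho(\Delta)f,A^-(x)g\big)=\big(A^-(x)f,A^-(x)\rho(\Delta)g\big).
\]
Integration over $\Delta'$ gives
\[
(\rho(\Delta')\rho(\Delta)f,g)=(\rho(\Delta')f,\rho(\Delta)g)
=(\rho(\Delta)\rho(\Delta')f,g).\qedhere
\]
\end{proof}

\section{Application of the Mecke identity to the particle density}
\label{sec:main}

Fix any Gaussian field $G$ as in Proposition~\ref{prop:gauss}\,(i), and let
$R$, $\eta$, and $\Pi_R$ be as in the Introduction. Let $\mathcal P$ be the
algebra of complex polynomials in commuting variables $t_\Delta$,
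$\Delta\in\mathcal B_0(X)$. For $p\in\mathcal P$, substituting $\rho(\Delta)$
for $t_\Delta$ gives an operator $p(\rho)$, and substituting $\gamma(\Delta)$
gives a function $p(\gamma)$. Substituting $t_\Delta+\chi_\Delta(x)$ gives a
polynomial $p_x$ of the same degree. By iterating \eqref{pull}, we have, for
$f\in\mathfrak D$,
\begin{equation}\label{shift}
p(\gamma+\delta_x)=p_x(\gamma),\qquad
A^-(x)\,p(\rho)f=p_x(\rho)A^-(x)f\quad\text{for a.a.\ }x.
\end{equation}

\begin{proposition}\label{prop:moments}
Every $p\in\mathcal P$ is $\Pi_R$-integrable, and
$\tau(p(\rho))=\int p(\gamma)\,\Pi_R(d\gamma)$.
\end{proposition}

\begin{proof}
We may assume that $p$ has nonnegative coefficients. For $n\ge0$ and
$x_1,\dots,x_n\in X$, put
\[
v:=\Phi(x_1)\dotsm\Phi(x_n)\Omega,\qquad Y:=R(x_1)\dotsm R(x_n).
\]
We prove by induction on the degree of $p$ that, for all such pairs $(v,Y)$,
\begin{equation}\label{claim}
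(p(\rho)v,v)=\E\big(p(\eta)\,Y\big).
\end{equation}
The case $n=0$ is then the proposition.

For constant $p$, formula \eqref{claim} is \eqref{base}. In the induction step,
it suffices to treat a monomial $p=t_\Delta q$. All the tensor factors of $v$
lie in $\mathcal G$, so $a^-(x)v=0$ and $A^-(x)v=\Phi(x)v$. Hence
\begin{align*}
\big(\rho(\Delta)q(\rho)v,v\big)
&=\int_\Delta\big(q_x(\rho)\Phi(x)v,\Phi(x)v\big)\,\sigma(dx)
&&\text{by \eqref{rho} and \eqref{shift}}\\
&=\int_\Delta\E\big(q(\eta+\delta_x)\,R(x)\,Y\big)\,\sigma(dx)
&&\text{by induction}\\
&=\E\big(\eta(\Delta)\,q(\eta)\,Y\big)&&\text{by \eqref{mecke}.}
\end{align*}
In the second line, the induction hypothesis was applied to the pair
$(\Phi(x)v,R(x)Y)$ and to $q_x$, which has nonnegative coefficients and a
smaller degree than $p$.
\end{proof}

We say that a complex measure $\nu$ on $\Gamma(X)$ {\it has exponential
moments} if, for each $\Delta$, there is $\varepsilon>0$ with
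$\int e^{\varepsilon\gamma(\Delta)}\,|\nu|(d\gamma)<\infty$. The following
uniqueness argument is classical.

\begin{lemma}\label{lem:unique}
If $\nu$ has exponential moments and $\int p\,d\nu=0$ for all
$p\in\mathcal P$, then $\nu=0$.
\end{lemma}

\begin{proof}
Let $\ell(\gamma)=\sum_{j=1}^ns_j\gamma(\Delta_j)$ with real $s_j$. Since
$|\ell(\gamma)|$ is at most a constant times
$\gamma(\Delta_1\cup\dots\cup\Delta_n)$, the function
$z\mapsto\int e^{iz\ell}\,d\nu$ is holomorphic in a strip around the real axis.
All its Taylor coefficients at $0$ vanish, so it vanishes at $z=1$. Thus the
image of $\nu$ under $\gamma\mapsto(\gamma(\Delta_1),\dots,\gamma(\Delta_n))$
has zero Fourier transform. Hence $\nu$ vanishes on the algebra of cylinder
sets, which generates the $\sigma$-algebra of $\Gamma(X)$.
\end{proof}

As in \cite{AL}, the {\it Wick polynomials} are
${:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}=w_{\Delta_1,\dots,\Delta_n}(\rho)$,
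where $w_\Delta:=t_\Delta$ and
\begin{equation}\label{rec}
w_{\Delta_1,\dots,\Delta_{n+1}}:=t_{\Delta_{n+1}}w_{\Delta_1,\dots,\Delta_n}
-\sum_{i=1}^nw_{\Delta_1,\dots,\Delta_i\cap\Delta_{n+1},\dots,\Delta_n}.
\end{equation}
Put $\mathfrak D':=\{p(\rho)\Omega\mid p\in\mathcal P\}$, and let
$\mathfrak F'$ be its closure in $\mathcal F$.

\begin{theorem}[Alshehri and Lytvynov]\label{thm:main}
Assume \eqref{K1}--\eqref{kappa}. Let $\rho(\Delta)$,
$\Delta\in\mathcal B_0(X)$, be the commuting Hermitian operators \eqref{rho},
i.e., the particle density of the quasi-free representation \eqref{A}. Define
$\theta^{(n)}$ by \eqref{theta}, with $\mathbb K$ as in \eqref{isserlis}.

{\rm(i)} Each $\theta^{(n)}$ is a positive symmetric measure concentrated on
$X^{(n)}$, and
\begin{gather}
\frac1{n!}\,\tau\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\big)
=\theta^{(n)}(\Delta_1\times\dots\times\Delta_n),\label{corr}\\
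\theta^{(n)}(\Delta^n)\le\big(2\varkappa(\Delta)\big)^n.\label{bound}
\end{gather}
Here $\varkappa(\Delta_l)\to0$ whenever $\Delta_l\downarrow\varnothing$.

{\rm(ii)} The Cox process $\Pi_R$ is hafnian with kernel $\mathbb K$, and it is
the only point process with the correlation measures $\theta^{(n)}$.

{\rm(iii)} There is a unique unitary operator
$U:\mathfrak F'\to L^2(\Gamma(X),\Pi_R)$ such that $U\Omega=1$ and
\[
U\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega=\gamma(\Delta_1)\dotsm\gamma(\Delta_n)
\]
for all $n$ and $\Delta_1,\dots,\Delta_n$. Each operator
$(\rho(\Delta),\mathfrak D')$ is essentially self-adjoint in $\mathfrak F'$,
and $U$ carries its closure to multiplication by $\gamma(\Delta)$. In
particular, the spectral projections of these closures commute, and $\Pi_R$ is
their joint spectral measure at $\Omega$.
\end{theorem}

\begin{proof}
(i) We saw in the Introduction that the $\theta^{(n)}$ are the correlation
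measures of $\Pi_R$. So they are positive, symmetric, and concentrated on
$X^{(n)}$. By induction,
$w_{\Delta_1,\dots,\Delta_n}(\gamma)
=(\gamma)_n(\Delta_1\times\dots\times\Delta_n)$, because the $i$th subtracted
term in \eqref{rec} counts the tuples whose last point repeats the $i$th one.
Hence \eqref{corr} is a special case of Proposition~\ref{prop:moments}.

The entries of $\mathbb K(x,y)$ are at most $\|L_1(x)\|\,\|L_1(y)\|$ in
modulus. So each of the $(2n-1)!!\le2^nn!$ terms of the hafnian in
\eqref{theta} is at most $\prod_i\|L_1(x_i)\|^2$ in modulus, which gives
\eqref{bound}. The last assertion follows from \eqref{kappa} by dominated
convergence.

(ii) Let $\mu$ be any point process with the correlation measures
$\theta^{(n)}$. Since
$\frac1{n!}(\gamma)_n(\Delta^n)=\binom{\gamma(\Delta)}n$, the bound
\eqref{bound} gives
\[
\int(1+s)^{\gamma(\Delta)}\,\mu(d\gamma)
=1+\sum_{n\ge1}s^n\,\theta^{(n)}(\Delta^n)<\infty
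\]
for small $s>0$. Thus $\mu$, and in particular $\Pi_R$, has exponential
moments. By \eqref{rec}, $w_{\Delta_1,\dots,\Delta_n}$ equals
$t_{\Delta_1}\dotsm t_{\Delta_n}$ plus terms of lower degree, so these
polynomials and $1$ span $\mathcal P$. Hence Lemma~\ref{lem:unique} applies to
$\mu-\Pi_R$, and $\mu=\Pi_R$.

(iii) Write $L^2:=L^2(\Gamma(X),\Pi_R)$. By Proposition~\ref{prop:moments},
\[
\|p(\rho)\Omega\|^2=\tau\big((\bar pp)(\rho)\big)=\int|p|^2\,d\Pi_R,\quad
p\in\mathcal P.
\]
So $p(\rho)\Omega\mapsto p(\gamma)$ is well defined and extends uniquely to an
isometry $U:\mathfrak F'\to L^2$. On $\mathfrak D'$, we have
$U\rho(\Delta)=M_\Delta U$, where $M_\Delta$ is the self-adjoint operator of
multiplication by $\gamma(\Delta)$.

Fix $\Delta$ and a sign, and let $F\in L^2$ be orthogonal to
$(M_\Delta\pm i)U\mathfrak D'$. By the Cauchy--Schwarz inequality, the measure
\[
\nu(d\gamma):=(\gamma(\Delta)\pm i)\,\overline{F(\gamma)}\,\Pi_R(d\gamma)
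\]
has exponential moments, because
$(\gamma(\Delta)\pm i)e^{\varepsilon\gamma(\Delta')}\in L^2$ for each $\Delta'$
and small $\varepsilon>0$. Also, $\int p\,d\nu=0$ for all $p\in\mathcal P$. By
Lemma~\ref{lem:unique}, $\nu=0$, and so $F=0$.

Thus $U(\rho(\Delta)\pm i)\mathfrak D'$ is dense in $L^2$. It follows that $U$
is onto and that $(\rho(\Delta)\pm i)\mathfrak D'$ is dense in $\mathfrak F'$
for both signs. The latter is the basic criterion of essential self-adjointness
\cite[Section~VIII.2]{RS}. Finally, $U$ carries the closure of
$(\rho(\Delta),\mathfrak D')$ to a self-adjoint restriction of $M_\Delta$,
which must be $M_\Delta$ itself. The spectral projections of the operators
$M_\Delta$ are multiplications by indicators, so they commute.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. G. A. Alshehri and E. Lytvynov, Hafnian point processes and
quasi-free states on the CCR algebra, arXiv:2012.03825.

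\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum
Statistical Mechanics, Vol.~2}, second edition (Springer, Berlin, 1997).

\bibitem{Chaiken} J. M. Chaiken, Finite-particle representations and states of
the canonical commutation relations, {\it Ann. Physics} {\bf 42} (1967) 23--80.

\bibitem{DNR} A. Deuchert, M. Napi\'orkowski, and B. Ruba, Random field
approximation and local counting statistics for the weakly interacting thermal
Bose gas, arXiv:2609.12804.

\bibitem{FF} K.-H. Fichtner and W. Freudenberg, Point processes and the
position distribution of infinite boson systems, {\it J. Stat. Phys.} {\bf 47}
(1987) 959--978.

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}
(Cambridge University Press, Cambridge, 2017).

\bibitem{Ly} E. Lytvynov, Fermion and boson random point processes as particle
distributions of infinite free Fermi and Bose gases of finite density,
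{\it Rev. Math. Phys.} {\bf 14} (2002) 1073--1098.

\bibitem{Ly2} E. Lytvynov, The projection spectral theorem, quasi-free states
and point processes, arXiv:2508.19147.

\bibitem{LM} E. Lytvynov and L. Mei, On the correlation measure of a family of
commuting Hermitian operators with applications to particle densities of the
quasi-free representations of the CAR and CCR, {\it J. Funct. Anal.} {\bf 245}
(2007) 62--88.

\bibitem{Macchi} O. Macchi, The coincidence approach to stochastic point
processes, {\it Adv. Appl. Probab.} {\bf 7} (1975) 83--122.

\bibitem{Mecke} J. Mecke, Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten
Abelschen Gruppen, {\it Z. Wahrsch. Verw. Gebiete} {\bf 9} (1967) 36--58.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics,
Vol.~I: Functional Analysis}, revised edition (Academic Press, New York, 1980).

\end{thebibliography}
\end{document}
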